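\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Ent}{Ent}

\title{Symmetrized Determinants of Ginibre Matrices:\\
A Sharp Threshold for Barvinok's Permanent Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

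\begin{document}
\maketitle

\begin{abstract}
In 2000, Barvinok proposed to estimate the permanent of a nonnegative $n\times n$
matrix by a symmetrized determinant whose entries are $d\times d$ Gaussian matrices.
He conjectured that the error is at most $c_d^n$, with $c_d\to1$ as $d\to\infty$.
Moore and Russell showed that the relative variance is exponentially large for fixed
$d$, controlled it for $d$ of order $n^2$, and left the conjecture open. We study the
estimator when $d=d(n)$ is arbitrary and show that the transition occurs when $d$ is
linear in $n$. For complex entries, we determine the worst-case second moment up to
polynomial factors for all $n$ and $d$. The relative variance is exponentially large
below $d=\alpha_cn$ and tends to zero above it, where $\alpha_c=0.562\ldots$ is
explicit. For real entries it tends to zero when $d\geq6n$. For $d=o(n)$, over either
field, the estimator typically overshoots the permanent of the all-ones matrix by at
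least $e^{(\gamma-o(1))n}$, where $\gamma$ is Euler's constant. In particular,
Barvinok's conjecture is false. Finally, no algebra of dimension $o(n)$ and no
distribution on it makes the unbiased symmetrized estimator subexponentially accurate.
\end{abstract}

\section{Introduction}\label{sec:intro}

Random determinants give simple estimators for the permanent of a nonnegative matrix
$A=(a_{ij})_{i,j\leq n}$. If the $u_{ij}$ are independent and centered with variance
one, then $|\det(\sqrt{a_{ij}}\,u_{ij})|^2$ has mean $\per A$~\cite{GG}. For Gaussian
$u_{ij}$, a single sample is accurate up to a factor $C^n$, and $C$ improves as one
passes from real to complex to quaternionic entries~\cite{B99}. To continue this
sequence with matrix algebras, Barvinok~\cite{B00} introduced the \emph{symmetrized
determinant}
\begin{equation}\label{eq:sdet}
\sdet B=\sum_{\kappa\in S_n}\sgn(\kappa)\sym(B_{1\kappa(1)},\dots,B_{n\kappa(n)}),
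\qquad
\sym(Y_1,\dots,Y_n)=\frac1{n!}\sum_{\sigma\in S_n}Y_{\sigma(1)}\cdots Y_{\sigma(n)}.
\end{equation}
Let $\K\in\{\R,\C\}$, and let the $U_{ij}$ be independent $d\times d$ Ginibre matrices
over $\K$: their entries are independent standard Gaussians with $\E|u|^2=1$. For
$\per A>0$, we study
\begin{equation}\label{eq:XZR}
X(A)=\bigl\|\sdet\bigl(\sqrt{a_{ij}}\,U_{ij}\bigr)\bigr\|_F^2,
\qquad Z(A)=\frac{X(A)}{\E X(A)},
\qquad R(A)=\E[Z(A)^2].
\end{equation}
The mean of $X(A)$ is $\per A$ times a constant that depends only on $n$ and $d$. Thus
$Z(A)$ is the multiplicative error of an unbiased estimator of the permanent. The
\emph{critical ratio} $R(A)$ bounds the number of samples that must be averaged to
obtain a good estimate. Barvinok's algorithm removes the constant by running the same
computation on the identity matrix $I$, and returns
\begin{equation}\label{eq:Phat}
\widehat P(A)=\frac{X(A)}{X(I)}=\frac{Z(A)}{Z(I)}\,\per A .
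\end{equation}

\subsection{Letting the Matrix Size Grow}

Earlier work describes two regimes, which are far apart.

\noindent\textbf{Fixed $d$, large $n$.}
Here $\widehat P(A)$ can be computed with $O(n^{d^2+3})$ arithmetic operations.
Barvinok~\cite[Section~5]{B00} conjectured that there are constants $c_d\to1$ such
that, for every fixed $d$ and $\varepsilon>0$,
\begin{equation}\label{eq:conjecture}
\PP\Bigl((c_d+\varepsilon)^{-n}\leq\frac{\widehat P(A)}{\per A}\leq(c_d+\varepsilon)^n\Bigr)
\longrightarrow1,\qquad n\to\infty,
\end{equation}
uniformly in $A$. His statement concerns real entries and has a stronger lower bound.
The form~\eqref{eq:conjecture}, for complex entries and $0$--$1$ matrices, is
Conjecture~1 of Moore and Russell~\cite{MR}. They proved that, for fixed $d$, the
worst-case critical ratio lies between $2^n$ and $4^n$ up to polynomial factors. A large
second moment does not determine typical values, and they left~\eqref{eq:conjecture}
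open.

\noindent\textbf{Very large $d$.}
For the trace version of the estimator, Moore and Russell bounded the critical ratio by
$O(e^{4n^2/d})$. They also showed that passing to the Frobenius norm changes the ratio
by a factor of at most $d^4$. They interpreted these bounds as placing the transition to
small variance near $d=n^2$. This leads to the question that we address:
\begin{center}
\emph{How large must $d=d(n)$ be for the symmetrized determinant to estimate the permanent?}
\end{center}

\noindent\textbf{Other approaches to the permanent.}
Scalar Gaussian estimators have subexponential error on well-connected
matrices~\cite{FRZ,RZ}. Noncommutative determinants with a fixed order of factors have a
critical ratio whose exponential rate tends to zero as the algebra
grows~\cite{CRS,MR}. However, they are hard to compute, as is $\sdet$ over suitable
algebras of polynomial dimension~\cite{AS,ABG}. By other methods, there is a fully
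polynomial randomized approximation scheme~\cite{JSV}, and there are now deterministic
approximations within $(1+\varepsilon)^n$ and better~\cite{DJ,KLM}. Our subject is the
algebraic estimator itself.

\subsection{From Orderings to a Single Trace}

Adding one factor turns the matrix $\sym(Y_1,\dots,Y_n)$ into the scalar form
\begin{equation}\label{eq:T}
T(Y_1,\dots,Y_N)=\tr\bigl(Y_N\sym(Y_1,\dots,Y_n)\bigr),\qquad N=n+1.
\end{equation}
This form is symmetric in all $N$ arguments, and $T(W,\dots,W)=\tr W^N$. As a result,
the fluctuations of the estimator and those of a power of \emph{one} complex Ginibre
matrix $W$ are described by the same numbers $\beta_0,\dots,\beta_N\in[0,1]$. For
$\K=\C$ we show that
\begin{equation}\label{eq:two-sums}
\max_AR(A)=\sum_{m=0}^n\binom nm\beta_m,
\qquad
\frac{\E|\tr W^N|^4}{(\E|\tr W^N|^2)^2}=\sum_{m=0}^N\binom Nm^2\beta_m .
\end{equation}
Seleznova and D\"ornemann~\cite{SD} use the exchange of a Frobenius norm for a trace
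with one more factor, followed by a comparison of differently weighted Wick sums, to
study $\|W^n\|_F^2$. We use a multilinear form of that technique. The underlying
expansions in cycles of permutations appear in~\cite{MR,Dub}.

\subsection{A Linear Threshold}

Write $L(x)=x\log x$ and
\begin{equation}\label{eq:psi}
\psi(\alpha)=L(\alpha+2)-2L(\alpha+1)+L(\alpha)-\log2 .
\end{equation}
This function decreases strictly from $\psi(0)=\log2$ to $-\log2$. Its unique zero is
\[
\alpha_c=0.562\ldots
\]
For complex entries, the worst-case critical ratio is $e^{n\psi(d/n)}$ up to polynomial
factors when $d\leq\alpha_cn$. It tends to one as soon as $d/n$ stays above $\alpha_c$
by a fixed amount. The transition is therefore at $d\asymp n$ rather than at
$d\asymp n^2$.

Linear size is also necessary for typical samples. When $d=o(n)$, the complex estimator
satisfies $Z(I)=e^{-\gamma n+o(n)}$ with high probability, where $\gamma=0.577\ldots$ is
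Euler's constant. This is exactly the loss for $d=1$. Throughout this range, enlarging
the matrices does not change the worst-case exponent.

\subsection{Outline and Notation}

We state the theorems in Section~\ref{sec:results} and explain the method in
Section~\ref{sec:overview}. Section~\ref{sec:barvinok} deduces the failure
of~\eqref{eq:conjecture}, and Section~\ref{sec:discussion} lists what remains open.
Sections~\ref{sec:fourth}--\ref{sec:typical} contain the proofs.

\noindent\textbf{Notation.}
Throughout, $N=n+1$, $J$ is the $n\times n$ all-ones matrix, and $A$ is nonnegative with
$\per A>0$. We put $a_\kappa=\prod_ia_{i\kappa(i)}$ and $D_k=\binom{d+k-1}{k}$. The
number of cycles of a permutation $\pi$ is $\cyc(\pi)$. Integrals $\int dv$ are taken
against the uniform probability measure on a complex unit sphere. The binary entropy is
$\Ent(\mu)=-L(\mu)-L(1-\mu)$. The letters $c$ and $C$ denote positive constants, which
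are absolute unless a subscript shows their dependence.

\section{Main Results}\label{sec:results}

Table~\ref{tab:regimes} collects the regimes for complex entries.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
\hline
Regime & $\max_AR(A)$ & Typical value of $Z(I)$\\
\hline
$d=o(n)$ & $2^{n+o(n)}$ & $e^{-\gamma n+o(n)}$\\[.5ex]
$d/n\to\alpha\in(0,\alpha_c)$ & $e^{n\psi(\alpha)+o(n)}$ & exponentially small if $\alpha$ is small\\[.5ex]
$\liminf d/n>\alpha_c$ & $1+o(1)$ & $1+o(1)$\\
\hline
\end{tabular}
\caption{The critical ratio (Theorem~\ref{thm:ratio}) and the typical error
(Theorems~\ref{thm:ratio} and~\ref{thm:typical}) for $\K=\C$.}
\label{tab:regimes}
\end{table}

\subsection{The Critical Ratio}

\begin{theorem}\label{thm:ratio}
The following statements hold.
\begin{enumerate}
\item Over either field and for all $n,d$, we have $R(A)\leq R(I)$ for every $A$.
Moreover, $R(J)\leq\binom{n+2}2$.
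\item If $\K=\C$, then for all $n\geq2$ and $d\geq1$,
\[
\bigl|\log R(I)-n\max\{\psi(d/n),0\}\bigr|\leq C\log n .
\]
The lower bound on $R(I)$ also holds for $\K=\R$.
\item Fix $\alpha>\alpha_c$. Suppose that $\K=\C$ and $d\geq\alpha n$, or that $\K=\R$
and $d\geq6n$. Then, for all sufficiently large $n$ and every $A$,
\[
\Var Z(A)\leq C_\alpha\frac{(\log n)^2}{n}.
\]
\end{enumerate}
\end{theorem}

For fixed $d$, part~2 closes the gap between $2^n$ and $4^n$ in~\cite{MR} in favor of
$2^n$. Part~1 is proved in Section~\ref{sec:fourth}, and parts~2 and~3 in
Section~\ref{sec:threshold}.

\subsection{Typical Values}

\begin{theorem}\label{thm:typical}
Over either field, the following statements hold for all sufficiently large $n$.
\begin{enumerate}
\item For all $A$, $d$ and $0\leq t\leq n$,
\[
\PP\bigl(|\log Z(A)-\E\log Z(A)|>t\bigr)\leq2e^{-ct^2/n}.
\]
We always have $\E\log Z(A)\leq0$. If $\K=\C$, then also $\E\log Z(A)\geq-\gamma n$.
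\item For all $d$, we have $\E\log Z(J)\geq-C\sqrt{n\log n}$.
\item For $1\leq d\leq n$,
\[
\E\log Z(I)\leq-\gamma n+C\sqrt{nd\log(2n/d)} .
\]
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{subsec:rows} and~\ref{subsec:fractional}.

\subsection{Arbitrary Algebras}

Barvinok's construction~\cite[Theorem~4.3]{B00} allows any associative real algebra
$\mathcal A$ of finite dimension, any positive semidefinite scalar product on it, and
any centered distribution with finite second moments. Define $X(A)$ and $Z(A)$
by~\eqref{eq:XZR}, using that scalar product and independent $U_{ij}$ with that
distribution. We assume $\E X(I)>0$. No such choice avoids an exponential loss.

\begin{theorem}\label{thm:algebra}
Let $\dim\mathcal A=r$, let $n$ be even, and let $A_2$ be block diagonal with $n/2$
all-ones blocks of size two. Then
\[
\E\sqrt{Z(A_2)}\leq\binom{n+r-1}{n}\Bigl(\frac{\pi^2}{12}\Bigr)^{n/4}.
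\]
Consequently, if $r=o(n)$ and $\varepsilon>0$, then the average of $e^{o(n)}$ copies of
$Z(A_2)$ is at most $(\pi^2/12+\varepsilon)^{n/2}$ with probability tending to one.
\end{theorem}

Note that $\pi^2/12<0.83$. The proof is in Section~\ref{subsec:algebra}.

\section{Overview of the Proofs}\label{sec:overview}

\subsection{The Critical Ratio}

The square of $X(A)$ contains four copies of $T$. Applying Wick's formula one row at a
time, we must choose in each row how the four copies are paired. For complex entries
there are two choices. If $m$ rows make the crossed choice, the normalized contraction
of the four copies is $\beta_m$. The matrix $A$ only restricts which sets of rows can be
crossed, and the identity imposes no restriction. This gives the first formula
in~\eqref{eq:two-sums}.

To bound $\beta_m$, we dominate $T$ coefficientwise by the projection onto symmetric
tensors. The contraction then becomes a moment of the Gram matrix of four Gaussian
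vectors. A generating function with an explicit saddle point gives
\[
\binom Nm\beta_m\leq CN^9\exp\bigl(N\phi_{d/N}(m/N)\bigr)
\]
for an explicit function $\phi_\alpha$. Its maximum is attained either at the endpoints,
where it is zero, or at $1/2$, where it is $\psi(\alpha)$.

The single matrix in~\eqref{eq:two-sums} is used twice. A lower bound on
$\E|\tr W^N|^4$ gives the matching lower bound for $R(I)$. In addition,
$\binom Nm^2\beta_m$ is the squared norm of one chaos component of a nonnegative
function of $W$. Hypercontractivity then removes the polynomial loss for bounded $m$,
which shows that the variance tends to zero.

\subsection{Typical Values}

Newton's identity expresses $T$ through averages of the scalar products
$\prod_iv^*U_iv$ over unit vectors $v\in\C^d$. For each fixed $v$, such a product is
typically smaller than its root mean square by at least $e^{-\gamma n/2+o(n)}$. As a
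function of $v$, it lies in a space of dimension $e^{O(d\log(2n/d))}$. For $d=o(n)$
this is too small for any choice of $v$ to compensate for the loss. A similar dimension
count, also producing Euler's constant, underlies the tight examples for permanents of
positive semidefinite matrices in~\cite{AGOS}.

\section{Consequences for Barvinok's Estimator}\label{sec:barvinok}

\begin{corollary}\label{cor:barvinok}
Fix $\varepsilon>0$. Each conclusion below holds with probability tending to one as
$n\to\infty$, uniformly in the choice of $A$.
\begin{enumerate}
\item If $d=o(n)$, then $\widehat P(J)\geq e^{(\gamma-\varepsilon)n}\per J$ over either
field. If moreover $\K=\C$, then
\[
e^{-\varepsilon n}\leq\frac{\widehat P(A)}{\per A}\leq e^{(\gamma+\varepsilon)n}.
\]
\item There is $\alpha_0>0$ such that $\widehat P(J)\geq e^{\gamma n/2}\per J$ over
either field whenever $d\leq\alpha_0n$.
\item Under the assumptions of Theorem~\ref{thm:ratio}, part~3, we have
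$|\widehat P(A)/\per A-1|\leq\varepsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:typical}, part~1, the variables $\log Z(A)$ and $\log Z(I)$ are both
within $n^{2/3}$ of their means with probability tending to one. Insert the bounds on
these means into~\eqref{eq:Phat}. This gives part~1. It also gives part~2, once
$\alpha_0$ is so small that $C\sqrt{\alpha\log(2/\alpha)}\leq\gamma/4$ for all
$\alpha\leq\alpha_0$. Part~3 follows from Chebyshev's inequality, applied to $Z(A)$ and
to $Z(I)$.
\end{proof}

The upper bound in~\eqref{eq:conjecture} therefore forces $c_d\geq e^\gamma=1.781\ldots$
for every $d$. This disproves Barvinok's conjecture, and also its version
in~\cite{MR}. For complex entries, $e^\gamma$ is the optimal constant
in~\eqref{eq:conjecture} for every $d$.

\section{Discussion and Future Work}\label{sec:discussion}

Symmetrization makes a noncommutative determinant computable over a fixed algebra. Our
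results show that it also removes the concentration that larger algebras were meant to
provide. Concentration returns at $d\asymp n$, where no polynomial-time algorithm for
$\sdet$ is known. Thus we do not obtain a faster algorithm for the permanent.

Two questions about constants remain. First, $\alpha_c$ is the exact threshold for the
second moment, but we do not determine the typical value of $Z(I)$ for
$\alpha_0<d/n\leq\alpha_c$. Typical samples might be accurate in part of this range.
Second, for real entries we only locate the second-moment threshold between $\alpha_c$
and $6$. The third Wick pairing leads to a variational problem in two parameters, which
we have not solved.

\section{Proofs of the Fourth-Moment Formulas}\label{sec:fourth}

\subsection{Trace Forms}

We identify a multilinear form in $k$ matrices with its coefficient tensor, which has
$k$ slots of size $d^2$. We use the Euclidean scalar product on tensors. If
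$U_1,\dots,U_k$ are independent Ginibre matrices over either field, then
$\E|F(U_1,\dots,U_k)|^2=\|F\|^2$. For $\pi\in S_k$, define
\[
\tr_\pi(Y_1,\dots,Y_k)=\sum_{b\in[d]^k}\prod_{i=1}^k(Y_i)_{b_ib_{\pi(i)}},
\qquad
H_k=\frac1{k!}\sum_\pi\tr_\pi,
\qquad
\Lambda_k=\frac1{k!}\sum_\pi\sgn(\pi)\tr_\pi .
\]
The coefficients of $\tr_\pi$ are zeros and ones, and
$\langle\tr_\pi,\tr_\sigma\rangle=d^{\cyc(\pi^{-1}\sigma)}$. Since
$\sum_\pi d^{\cyc(\pi)}=d(d+1)\cdots(d+k-1)=k!D_k$, we obtain
\begin{equation}\label{eq:inner}
\langle\tr_\pi,H_k\rangle=\|H_k\|^2=D_k .
\end{equation}
The coefficient tensors of $H_k$ and $\Lambda_k$ are the matrices of the projections of
$(\C^d)^{\otimes k}$ onto its symmetric and antisymmetric subspaces. In particular,
\begin{equation}\label{eq:sphere}
H_k(Y_1,\dots,Y_k)=D_k\int\prod_{i=1}^kv^*Y_iv\,dv,
\qquad
\|\Lambda_k\|^2=\binom dk .
\end{equation}

The form $T$ in~\eqref{eq:T} is the average of $\tr_\pi$ over the $(N-1)!$ cycles of
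length $N$. Hence $T$ is symmetric, and $0\leq T\leq NH_N$ coefficientwise. Together
with~\eqref{eq:inner} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:Tnorm}
D_N\leq\|T\|^2\leq ND_N .
\end{equation}

Let $F$ be a real symmetric tensor with $N$ slots, and let $m_0+m_1+m_2=N$. Set
\begin{equation}\label{eq:Q}
Q_F(m_0,m_1,m_2)=\sum F(x,y,z)\,F(x,y',z')\,F(x',y,z')\,F(x',y',z),
\end{equation}
where $x,x'$ index $m_0$ slots, $y,y'$ index $m_1$ slots, and $z,z'$ index $m_2$ slots.
The three groups of slots pair the four factors as $12|34$, $13|24$ and $14|23$. We
call these pairings the types $0$, $1$ and $2$. Define
\[
\beta(m_0,m_1,m_2)=\frac{Q_T(m_0,m_1,m_2)}{\|T\|^4},
\qquad
\beta_m=\beta(N-m,m,0).
\]

\begin{lemma}\label{lem:beta}
We have $\beta_0=1$, $\beta_m=\beta_{N-m}$, and
$0\leq\beta(m_0,m_1,m_2)\leq\beta_{m_j}\leq1$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
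Relabeling the last three factors shows that $Q_T$ is symmetric in its arguments. It is
nonnegative because $T\geq0$. The matrix $M(y,z;y',z')=\sum_xT(x,y,z)T(x,y',z')$ is
positive semidefinite with trace $\|T\|^2$, and $\|M\|_F^2=\beta_{m_0}\|T\|^4$. Hence
$\beta_{m_0}\leq1$, with equality for $m_0=0$. Summing over $x$ and $x'$
in~\eqref{eq:Q} and using Cauchy--Schwarz gives
\[
Q_T(m_0,m_1,m_2)=\sum M(y,z;y',z')M(y,z';y',z)\leq\|M\|_F^2 .\qedhere
\]
\end{proof}

\subsection{Wick Expansion of the Estimator}

Let $\Theta$ be the set of maps $[n]\to\{0,1,2\}$ if $\K=\R$, and the set of maps
$[n]\to\{0,1\}$ if $\K=\C$. For $\theta\in\Theta$, write
$\beta(\theta)=\beta(|\theta^{-1}(0)|+1,|\theta^{-1}(1)|,|\theta^{-1}(2)|)$.

\begin{lemma}\label{lem:wick}
We have $\E X(A)=\|T\|^2\per A$. Let $\kappa$ and $\lambda$ be independent random
permutations, each with law proportional to $a_\kappa$. Then
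\begin{equation}\label{eq:RA}
R(A)\leq\sum_{\theta\in\Theta}\beta(\theta)\,
\PP\bigl(\theta\text{ is constant on the cycles of }\kappa^{-1}\lambda\bigr),
\end{equation}
with equality for $A=I$.
\end{lemma}

\begin{proof}
Let $e$ range over the $d^2$ matrix units. By~\eqref{eq:sdet} and~\eqref{eq:T},
\[
X(A)=\sum_e\Bigl|\sum_\kappa\sgn(\kappa)\sqrt{a_\kappa}\;
T(U_{1\kappa(1)},\dots,U_{n\kappa(n)},e)\Bigr|^2 .
\]
Terms with different $\kappa$ are orthogonal, which gives the mean.

Expand $X(A)^2$ as a sum over four permutations $\kappa_1,\dots,\kappa_4$. Order the
factors so that the second and third are conjugated, and so that the sums over matrix
units pair the last slots with type $0$. Each factor is linear in each row of $(U_{ij})$,
and the rows are independent. Wick's formula therefore assigns a type $\theta(i)$ to
each row $i$, and paired factors must use the same column in that row. Type $2$
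contributes nothing for complex entries. For a given $\theta$, each compatible quadruple
contributes $\|T\|^4\beta(\theta)\prod_l\sgn(\kappa_l)\sqrt{a_{\kappa_l}}$.

Given a compatible quadruple, put $\kappa=\kappa_1$. Let $\lambda(i)$ be the column used
in row $i$ by the pair that does not contain the first factor. Each column $j$ is used
once by each factor, and these four uses split into two complementary pairs. One pair
contains the first factor and occurs in row $\kappa^{-1}(j)$. The other occurs in a row
$i$ with $\lambda(i)=j$, and complementary pairs have the same type. Hence $\lambda$ is
a permutation and $\theta\circ\kappa^{-1}\lambda=\theta$.

The triple $(\theta,\kappa,\lambda)$ determines the quadruple, and
$\prod_l\sqrt{a_{\kappa_l}}=a_\kappa a_\lambda$. Bounding the signs by one
gives~\eqref{eq:RA}. For $A=I$, all four permutations are the identity, so equality
holds.
\end{proof}

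\begin{proof}[Proof of Theorem~\ref{thm:ratio}, part~1]
Lemma~\ref{lem:wick} gives
\begin{equation}\label{eq:RI}
R(A)\leq R(I)=\sum_{\theta\in\Theta}\beta(\theta).
\end{equation}
For $A=J$, the permutation $\kappa^{-1}\lambda$ is uniform. Since $\beta(\theta)\leq1$,
\[
R(J)\leq\frac1{n!}\sum_{\pi\in S_n}3^{\cyc(\pi)}=\binom{n+2}2 .\qedhere
\]
\end{proof}

For $\K=\C$, equation~\eqref{eq:RI} is the first formula in~\eqref{eq:two-sums}. The
real sum contains the complex one, so $R(I)$ is at least as large over $\R$ as over
$\C$.

\subsection{Wick Expansion for a Single Matrix}

Let $W$ be a $d\times d$ complex Ginibre matrix. For a symmetric form $F$ with $k$
slots, Wick's formula gives $\E|F(W,\dots,W)|^2=k!\|F\|^2$. Thus
\[
f(W)=\frac{|\tr W^N|^2}{N!\,\|T\|^2}
\]
is nonnegative with mean one. Let $f_k$ be its component in the $k$th Wiener chaos.

\begin{lemma}\label{lem:single}
We have $f=\sum_{m=0}^Nf_{2m}$ and $\|f_{2m}\|_2^2=\binom Nm^2\beta_m$.
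\end{lemma}

\begin{proof}
Let $W'=\varrho W+\sqrt{1-\varrho^2}\,W''$, where $W''$ is an independent copy of $W$
and $0\leq\varrho\leq1$. By Mehler's formula,
$\E[f(W)f(W')]=\sum_k\varrho^k\|f_k\|_2^2$.

We compute the same expectation from the four factors $\tr W^N$, $\overline{\tr W^N}$,
$\overline{\tr W'^N}$ and $\tr W'^N$, in this order. If a Wick pairing joins $m$ slots
of the first factor to the third, it also joins $m$ slots of the fourth to the second.
There are $\binom Nm^2N!^2$ such pairings. By the symmetry of $T$, each has value
$\varrho^{2m}Q_T(N-m,m,0)$. Comparing powers of $\varrho$ proves the lemma.
\end{proof}

Summing over $m$ gives the second formula in~\eqref{eq:two-sums}.

\section{Proof of the Threshold}\label{sec:threshold}

We use the standard bounds~\cite[Chapter~10, Lemma~7]{MS}: for positive integers $a,b$,
\begin{equation}\label{eq:binomial}
\binom{a+b}a\leq\frac{(a+b)^{a+b}}{a^ab^b}\leq\sqrt{8\min\{a,b\}}\binom{a+b}a .
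\end{equation}
For $\alpha>0$ and $\mu\in[0,1]$, define
\begin{equation}\label{eq:G}
G_\alpha(\mu)=2\int_0^\mu\!\!\int_0^{1-\mu}\frac{ds\,dt}{\alpha/2+s+t},
\qquad
\phi_\alpha(\mu)=G_\alpha(\mu)-\Ent(\mu).
\end{equation}
Since $L''(x)=1/x$, writing $a=\alpha/2$ gives
\begin{equation}\label{eq:Gexplicit}
G_\alpha(\mu)=2\bigl[L(a+1)+L(a)-L(a+\mu)-L(a+1-\mu)\bigr].
\end{equation}
In particular, $\phi_\alpha(1/2)=\psi(\alpha)$. From~\eqref{eq:G} we also have
$G_\alpha(\mu)\leq4\mu(1-\mu)/\alpha$.

\subsection{Upper Bound on the Contractions}

\begin{proposition}\label{prop:beta}
For all $d\geq1$ and $0\leq m\leq N$,
\begin{equation}\label{eq:betabound}
\binom Nm^2\beta_m\leq256N^8\exp\bigl(NG_{d/N}(m/N)\bigr).
\end{equation}
Consequently, $\binom Nm\beta_m\leq CN^9\exp\bigl(N\phi_{d/N}(m/N)\bigr)$.
\end{proposition}

\begin{proof}
The second claim follows from the first and~\eqref{eq:binomial}. The first is trivial
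for $m\in\{0,N\}$, so assume that $m$ and $m'=N-m$ are positive.

\noindent\textbf{Part 1: A Gram matrix moment.}
Put $Q=Q_{H_N}(m',m,0)$. Coefficientwise domination and~\eqref{eq:Tnorm} give
\begin{equation}\label{eq:domination}
\beta_m\leq N^4Q/D_N^2 .
\end{equation}
By~\eqref{eq:sphere}, $H_N=D_N\int(\bar v\otimes v)^{\otimes N}dv$. Since $H_N$ is real,
we may use the conjugate of this formula for the second and third factors
in~\eqref{eq:Q}. Each slot joining factors $l$ and $l'$ then contributes
$|v_l^*v_{l'}|^2$. Replace the unit vectors by independent standard complex Gaussian
vectors $z_1,\dots,z_4\in\C^d$. As $\E\|z_l\|^{2N}=N!D_N$, we obtain
\[
Q=\frac1{N!^4}\,\E\Bigl[|z_1^*z_2|^{2m'}|z_3^*z_4|^{2m'}|z_1^*z_3|^{2m}|z_2^*z_4|^{2m}\Bigr].
\]

\noindent\textbf{Part 2: A generating function.}
Let $x,y>0$ with $x+y<1$. Let $\Sigma$ be the symmetric $4\times4$ matrix with
$\Sigma_{12}=\Sigma_{34}=x$ and $\Sigma_{13}=\Sigma_{24}=y$, and with zeros elsewhere on
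and above the diagonal. Its eigenvalues are $\pm x\pm y$, so
\[
\E\exp\Bigl(\sum_{l,l'}\Sigma_{ll'}z_l^*z_{l'}\Bigr)=\Delta^{-d},
\qquad
\Delta=\det(I_4-\Sigma)=(1-x^2-y^2)^2-4x^2y^2 .
\]
The same expectation is finite for $-\Sigma$, so we may integrate the exponential series
term by term. Every monomial in the eight variables $z_l^*z_{l'}$ that occur has
nonnegative expectation, by Wick's formula. The monomial from Part~1 has coefficient
$x^{4m'}y^{4m}/(m'!\,m!)^4$. Keeping only this term gives
\begin{equation}\label{eq:chernoff}
\sqrt Q\leq\binom Nm^{-2}\Delta^{-d/2}x^{-2m'}y^{-2m}.
\end{equation}

\noindent\textbf{Part 3: The saddle point.}
Put $\delta=d/2$, $K=(d+N)(\delta+N)$ and $P=(\delta+m)(\delta+m')$, so that
$P=\delta(\delta+N)+mm'$. Choose
\[
x^2=\frac{m'(\delta+m')}K,\qquad y^2=\frac{m(\delta+m)}K .
\]
Then $1-x^2-y^2=2P/K$ and $x^2y^2=mm'P/K^2$. Hence $\Delta=4\delta(\delta+N)P/K^2$. Both
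$\Delta$ and $1-x^2-y^2$ are positive, so $x+y<1$. Substituting, and using
$(4\delta)^\delta=d^d\delta^{-\delta}$, we find
\[
\Delta^{-d/2}x^{-2m'}y^{-2m}
=\frac{(d+N)^{d+N}}{d^dN^N}\cdot\frac{N^N}{m^mm'^{m'}}\cdot
\frac{(\delta+N)^{\delta+N}\delta^\delta}{(\delta+m)^{\delta+m}(\delta+m')^{\delta+m'}} .
\]
By~\eqref{eq:Gexplicit}, the last factor is $\exp(\frac N2G_{d/N}(m/N))$.
By~\eqref{eq:binomial}, the product of the first two is at most
$8N\binom{d+N}N\binom Nm$. Finally, $\binom{d+N}N=(1+N/d)D_N\leq2ND_N$.
Thus~\eqref{eq:chernoff} becomes
\[
\sqrt Q\leq16N^2D_N\binom Nm^{-1}\exp\Bigl(\frac N2G_{d/N}(m/N)\Bigr),
\]
and~\eqref{eq:domination} completes the proof.
\end{proof}

\begin{lemma}\label{lem:max}
For every $\alpha>0$, we have $\max_{\mu\in[0,1]}\phi_\alpha(\mu)=\max\{\psi(\alpha),0\}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $[0,1/2]$. With $a=\alpha/2$ and $w=\mu(1-\mu)$,
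\[
\phi_\alpha''(\mu)=\frac1w-\frac{2(2a+1)}{a^2+a+w}.
\]
This has the sign of $a^2+a-(4a+1)w$, which is positive at $\mu=0$ and decreasing on
$[0,1/2]$. So $\phi_\alpha$ is convex on an interval $[0,\mu_0]$ and concave on
$[\mu_0,1/2]$, where possibly $\mu_0=1/2$. Since $\phi_\alpha'(1/2)=0$, it is
nondecreasing on the second interval. The maximum is therefore $\phi_\alpha(0)=0$ or
$\phi_\alpha(1/2)=\psi(\alpha)$.
\end{proof}

\subsection{The Exponential Rate}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}, part~2]
Let $\K=\C$. By~\eqref{eq:two-sums}, Proposition~\ref{prop:beta} and
Lemma~\ref{lem:max},
\[
R(I)\leq CN^{10}\exp\bigl(N\max\{\psi(d/N),0\}\bigr).
\]

For the lower bound, note that $\binom nm\geq\binom Nm/N$ for $m\leq n$, and that
$\beta_N=\beta_0$. Lemma~\ref{lem:single} then gives
\begin{equation}\label{eq:lower}
R(I)\geq\frac1{2N}\sum_{m=0}^N\binom Nm\beta_m
\geq\frac{2^{-N}}{2N}\sum_{m=0}^N\binom Nm^2\beta_m=\frac{2^{-N}}{2N}\,\E f^2 .
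\end{equation}
Let $F$ be the symmetrization of $T\otimes T$, so that $F(W,\dots,W)=(\tr W^N)^2$. It is
an average of forms $\tr_\pi$ with $\pi\in S_{2N}$. By~\eqref{eq:inner} and
Cauchy--Schwarz, $\|F\|^2\geq D_{2N}$. With~\eqref{eq:Tnorm}, this gives
\[
\E f^2\geq\frac{(2N)!\,D_{2N}}{N^2(N!\,D_N)^2}
=\frac1{N^2}\prod_{j=0}^{N-1}\Bigl(1+\frac N{d+j}\Bigr).
\]
The logarithm of the product is at least
\[
\int_0^N\log\Bigl(1+\frac N{d+s}\Bigr)ds=L(d+2N)-2L(d+N)+L(d)=N\psi(d/N)+N\log2 .
\]
Hence $R(I)\geq e^{N\psi(d/N)}/(2N^3)$, and trivially $R(I)\geq1$. As noted
after~\eqref{eq:RI}, these lower bounds carry over to $\K=\R$.

It remains to replace $N$ by $n$. The derivative of $t\mapsto t\psi(d/t)$ is
$2\log\frac{d+2t}{d+t}-\log2$, which has absolute value at most $\log2$.
\end{proof}

\subsection{Contractions of Bounded Order}

The polynomial factor in Proposition~\ref{prop:beta} is too large when $m$ is bounded.
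We remove it with the argument that proves the level-$k$
inequalities~\cite[Section~9.5]{OD}.

\begin{lemma}\label{lem:small}
If $d\geq N/2$ and $1\leq m\leq N$, then $\beta_m\leq C_m(\log N/N)^{2m}$.
\end{lemma}

\begin{proof}
Since $G_\alpha(\mu)\leq4\mu/\alpha$, Lemma~\ref{lem:single} and~\eqref{eq:betabound}
give $\|f_{2k}\|_2^2\leq256N^8e^{8k}$ for all $k$. Let $g=\sum_ke^{-6k}f_{2k}$. This is
the image of $f$ under the Ornstein--Uhlenbeck operator with correlation $e^{-3}$.
Therefore $g\geq0$, $\E g=1$ and $\|g\|_2\leq CN^4$.

Let $p=2+\log N$, with conjugate exponent $p'$. Interpolating between $L^1$ and $L^2$
gives $\|g\|_{p'}\leq\|g\|_2^{2/p}\leq C$. Gaussian
hypercontractivity~\cite[Theorem~5.10]{Jan} gives
$\|f_{2m}\|_p\leq(p-1)^m\|f_{2m}\|_2$. By H\"older's inequality,
\[
e^{-6m}\|f_{2m}\|_2^2=\E[gf_{2m}]\leq Cp^m\|f_{2m}\|_2 .
\]
Thus $\binom Nm^2\beta_m=\|f_{2m}\|_2^2\leq C_m(\log N)^{2m}$.
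\end{proof}

\subsection{Completion of Theorem~\ref{thm:ratio}}

It remains to prove part~3. By part~1, it suffices to bound $R(I)-1$. The map
$\theta\equiv0$ contributes exactly one to~\eqref{eq:RI}.

\noindent\textbf{Complex entries.}
Here $R(I)-1\leq\sum_{m=1}^{N-1}\binom Nm\beta_m$. Fix $\alpha'\in(\alpha_c,\alpha)$, so
that $d/N\geq\alpha'$ for large $n$. Define $\eta>0$ by
$1-\eta=(\alpha_c+2)/(\alpha'+2)$. Since $s+t\leq1$ in~\eqref{eq:G}, we have
$G_{d/N}\leq(1-\eta)G_{\alpha_c}$. Lemma~\ref{lem:max} gives $G_{\alpha_c}\leq\Ent$.
Hence $\phi_{d/N}\leq-\eta\Ent$, and Proposition~\ref{prop:beta}
with~\eqref{eq:binomial} yields
\begin{equation}\label{eq:termbound}
\binom Nm\beta_m\leq CN^9\binom Nm^{-\eta}.
\end{equation}
Let $m_*=\lceil11/\eta\rceil$. The terms with $m_*\leq m\leq N-m_*$ sum to
$O_\alpha(N^{-1})$. The number of remaining terms is bounded. Since $\alpha_c>1/2$,
Lemma~\ref{lem:small} and the symmetry $\beta_m=\beta_{N-m}$ show that each of them is
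$O_\alpha((\log N)^2/N)$.

\noindent\textbf{Real entries.}
Extend each $\theta\not\equiv0$ to $[N]$ by $\theta(N)=0$. The result is a nonconstant
map to $\{0,1,2\}$, whose largest level set has some size $m\in[N/3,N-1]$. There are at
most $3\binom Nm2^{N-m}$ such maps for each $m$. By Lemma~\ref{lem:beta},
\begin{equation}\label{eq:realsum}
R(I)-1\leq3\sum_{N/3\leq m\leq N-1}2^{N-m}\binom Nm\beta_m .
\end{equation}
For $|u|\leq1$,
\[
\Ent\Bigl(\frac{1-u}2\Bigr)=\log2-\sum_{k\geq1}\frac{u^{2k}}{2k(2k-1)}\geq(1-u^2)\log2 .
\]
Equivalently, $\Ent(\mu)\geq4\mu(1-\mu)\log2$. For large $n$ we have $d/N\geq5.9$, so
for $\mu\geq1/3$,
\[
G_{d/N}(\mu)+(1-\mu)\log2\leq\Bigl(\frac4{5.9}+3\log2\Bigr)\mu(1-\mu)\leq0.995\,\Ent(\mu).
\]
By Proposition~\ref{prop:beta}, each summand in~\eqref{eq:realsum} is therefore bounded
by the right side of~\eqref{eq:termbound} with $\eta=0.005$. The terms with
$N-m\geq m_*$ sum to $O(N^{-1})$. For the others, $2^{N-m}$ is bounded and
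Lemma~\ref{lem:small} applies as before. \qed

\section{Proofs of the Typical-Value Bounds}\label{sec:typical}

\subsection{Exposing the Rows}\label{subsec:rows}

The row-by-row argument in this subsection follows Barvinok~\cite{B99}.

\begin{proof}[Proof of Theorem~\ref{thm:typical}, parts~1 and~2]
Consider a positive semidefinite quadratic form $q$ in standard real Gaussians with
$\E q=1$. After diagonalization, $q$ is a convex combination of independent squares
$g_j^2$. By convexity, $\E q^{-1/4}\leq\E|g_1|^{-1/2}<\infty$, and by Jensen's
inequality $\E q^{1/4}\leq1$. So $\E e^{|\log q|/4}\leq C$. It follows that
\begin{equation}\label{eq:mgf}
\E\exp\bigl(\tau(\log q-\E\log q)\bigr)\leq e^{C\tau^2},\qquad|\tau|\leq1/8,
\end{equation}
uniformly in $q$. If $q$ is a Hermitian form in standard complex Gaussians $\zeta_j$,
then concavity gives $\E\log q\geq\E\log|\zeta_1|^2=-\gamma$.

Let $\mathcal F_i$ be generated by the first $i$ rows of $(U_{ij})$, and put
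$M_i=\E[Z(A)\mid\mathcal F_i]$. Each $M_i$ is a nonzero polynomial, so it is almost
surely positive. Given $\mathcal F_{i-1}$, the ratio $M_i/M_{i-1}$ is a form $q$ as
above in the entries of row $i$, and it is Hermitian when $\K=\C$. Hence
$\ell=\log Z(A)=\sum_i\log(M_i/M_{i-1})$ is integrable, and $\E\ell\geq-\gamma n$ when
$\K=\C$. Jensen's inequality gives $\E\ell\leq0$.

Let $\E_i$ denote integration over row $i$ alone. Given the other rows,
$Z(A)/\E_iZ(A)$ is again such a form. Thus~\eqref{eq:mgf} applies conditionally to
$\ell-\E_i\ell$. The Doob increments of $\ell$ are $\E[\ell-\E_i\ell\mid\mathcal F_i]$,
so conditional Jensen's inequality gives
\[
\E e^{\tau(\ell-\E\ell)}\leq e^{Cn\tau^2},\qquad|\tau|\leq1/8 .
\]
Taking $\tau=\pm ct/n$ proves part~1.

For part~2, the Paley--Zygmund inequality and Theorem~\ref{thm:ratio}, part~1, give
\[
\PP\bigl(Z(J)\geq1/2\bigr)\geq\frac1{4R(J)}\geq n^{-3}
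\]
for large $n$. By part~1, this is impossible if $\E\log Z(J)<-C\sqrt{n\log n}$ with $C$
sufficiently large.
\end{proof}

\subsection{Fractional Moments for the Identity}\label{subsec:fractional}

Let $U_1,U_2,\dots$ be independent Ginibre matrices over either field.

\begin{lemma}\label{lem:H}
For $0<s\leq1/2$ and $k\geq1$, we have
$\E|H_k(U_1,\dots,U_k)|^{2s}\leq D_k^3\,\Gamma(1+s)^k$.
\end{lemma}

\begin{proof}
Put $F(v)=\prod_{i\leq k}v^*U_iv$. This function lies in the space of polynomials of
bidegree $(k,k)$, restricted to the sphere. That space is unitarily invariant and has
dimension at most $D_k^2$. Its reproducing kernel is therefore constant on the diagonal,
with value at most $D_k^2$. It follows that
\[
\|F\|_\infty^2\leq D_k^2\int|F|^2\,dv\leq D_k^2\|F\|_\infty^{2-2s}\int|F|^{2s}\,dv .
\]
By~\eqref{eq:sphere}, we get $|H_k(U_1,\dots,U_k)|^{2s}\leq D_k^3\int|F|^{2s}dv$.

For a fixed unit vector $v$, the variables $v^*U_iv$ are independent centered Gaussians
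in the plane with $\E|v^*U_iv|^2=1$. So $|v^*U_iv|^2$ has the law of
$wg_1^2+(1-w)g_2^2$ for some $w\in[0,1]$, where $g_1,g_2$ are independent standard real
Gaussians. The $s$th moment of this variable is concave in $w$ and symmetric about
$1/2$. It is thus at most its value at $w=1/2$, which is $\Gamma(1+s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}, part~3]
When all arguments equal one matrix, $T$, $\Lambda_j$ and $H_k$ reduce to the symmetric
functions $p_N$, $e_j$ and $h_k$ of its eigenvalues. In $d\leq n$ variables, Newton's
identity reads $p_N=\sum_{j=1}^d(-1)^{j-1}j\,e_jh_{N-j}$. Polarizing it gives
\begin{equation}\label{eq:newton}
T(U_1,\dots,U_N)=\sum_{j=1}^d(-1)^{j-1}j\binom Nj^{-1}
\sum_{\substack{V\subset[N]\\|V|=j}}\Lambda_j(U_V)\,H_{N-j}(U_{[N]\setminus V}),
\end{equation}
where $U_V=(U_i)_{i\in V}$.

Let $\mathcal B=\binom{N+d}d$. The numbers $2^d$, $D_k$ for $k\leq N$, and $\binom Nj$
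for $j\leq d$ are all at most $\mathcal B$. Fix $0<s\leq1/2$. Then $z\mapsto|z|^{2s}$ is
subadditive, and $1/2\leq\Gamma(1+s)\leq1$. By~\eqref{eq:sphere},
$\E|\Lambda_j(U_V)|^{2s}\leq\binom dj^s\leq2^d$. The two factors in each term
of~\eqref{eq:newton} are independent, so Lemma~\ref{lem:H} yields
\[
\E|T(U_1,\dots,U_N)|^{2s}
\leq\sum_{j=1}^dj\binom Nj2^d\,\mathcal B^3\,\Gamma(1+s)^{N-j}
\leq\mathcal B^7\,\Gamma(1+s)^N .
\]

Take $U_i=U_{ii}$ for $i\leq n$. Given these matrices, $T(U_1,\dots,U_N)$ has the law of
$\sqrt{X(I)}\,\zeta$, where $\zeta$ is a standard Gaussian in $\K$. By Cauchy--Schwarz,
$\E|\zeta|^{2s}\geq(\E|\zeta|)^2\geq1/2$. Also $\E X(I)=\|T\|^2\geq1$. Therefore
\[
\E Z(I)^s\leq\mathcal B^8\,\Gamma(1+s)^n .
\]
The function $\log\Gamma(1+s)$ vanishes at zero, has derivative $-\gamma$ there, and has
second derivative at most $\pi^2/6<2$. Hence $\log\Gamma(1+s)\leq-\gamma s+s^2$, and
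Jensen's inequality gives
\[
\E\log Z(I)\leq\frac1s\log\E Z(I)^s\leq-\gamma n+sn+\frac{8\log\mathcal B}s .
\]
Since $N+d\leq3n$, the choice $s=\frac12\sqrt{\log\mathcal B/(3n)}$ is at most $1/2$.
It makes the last two terms $O(\sqrt{n\log\mathcal B})$. Finally,
$\log\mathcal B\leq d\log(3en/d)\leq Cd\log(2n/d)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:algebra}}\label{subsec:algebra}

Restrict to the linear span of the support of the distribution; this can only decrease
$r$ and the claimed bound. In a suitable basis $b_1,\dots,b_r$ of that span, the
coordinate vectors $u_{ij}\in\R^r$ of the $U_{ij}$ are centered with identity
covariance. For $k\in[r]^n$, put $S(k)=\sym(b_{k_1},\dots,b_{k_n})\in\mathcal A$, and
let $\sigma^2=\sum_k\|S(k)\|^2$. By orthogonality, $\E X(A)=\sigma^2\per A$.

Let $\Omega\in(\R^r)^{\otimes n}$ be the symmetrization of
\[
\sum_\kappa\sgn(\kappa)\sqrt{a_\kappa}\;u_{1\kappa(1)}\otimes\cdots\otimes u_{n\kappa(n)} .
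\]
Since $S$ is symmetric, the symmetrized determinant equals $\sum_k\Omega(k)S(k)$. Thus
$X(A)\leq\sigma^2\|\Omega\|^2$. For unit vectors $v\in\C^r$, set
\[
F(v)=\sum_k\Omega(k)\,v_{k_1}\cdots v_{k_n}
=\det\bigl(\sqrt{a_{ij}}\;v^{\mathsf T}u_{ij}\bigr)_{i,j\leq n}.
\]
With $D=\binom{n+r-1}n$, the projection onto symmetric tensors is
$D\int(vv^*)^{\otimes n}dv$. Hence $\|\Omega\|^2=D\int|F|^2dv$. Since also
$|F|\leq\|\Omega\|$, we get $\|\Omega\|\leq D\int|F|\,dv$, and so
\begin{equation}\label{eq:reduction}
\E\sqrt{Z(A)}\leq\frac D{\sqrt{\per A}}\,\sup_v\E|F(v)| .
\end{equation}

For $A=A_2$ and fixed $v$, the determinant $F(v)$ is a product of $n/2$ independent
copies of $w-w'$. Here $w$ and $w'$ are independent copies of
$(v^{\mathsf T}u_{11})(v^{\mathsf T}u_{22})$, so $\E w=0$ and $\E|w|^2=1$.

Let $\xi,\xi'$ be independent copies of a centered real variable with quantile function
$\chi$. By Cauchy--Schwarz, as in~\cite{Pla},
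\[
\E|\xi-\xi'|=2\int_0^1(2t-1)\chi(t)\,dt\leq\frac2{\sqrt3}\sqrt{\E\xi^2}.
\]
Apply this to $\xi=\operatorname{Re}(e^{\mathrm i\vartheta}w)$ and average over the
angle $\vartheta$. The average of $|\operatorname{Re}(e^{\mathrm i\vartheta}z)|$ is
$2|z|/\pi$, and the average of $\E\xi^2$ is $1/2$. Therefore
\[
\E|w-w'|\leq\frac\pi2\cdot\frac2{\sqrt3}\cdot\frac1{\sqrt2}=\frac\pi{\sqrt6}.
\]
As $\per A_2=2^{n/2}$, inequality~\eqref{eq:reduction} gives the first assertion.

If $r=o(n)$, then $D=e^{o(n)}$. The average $\overline Z$ of $M$ copies of $Z(A_2)$
satisfies $\E\sqrt{\overline Z}\leq\sqrt M\,\E\sqrt{Z(A_2)}$. For $M=e^{o(n)}$, Markov's
inequality gives the second assertion. \qed

\end{document}
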